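\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eop}{\hfill$\diamond$\medskip}

\begin{document}

\title{H-Convergence of Degenerate Parabolic Equations with Drift:\\ A Necessary and Sufficient Condition for Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the compactness problem of homogenization theory for degenerate parabolic operators with drift and Lipschitz, strongly monotone fluxes. The class of these operators is compact under H-convergence if and only if the energy space embeds compactly in $L^1_{\loc}$. This gives the Spagnolo--Murat--Tartar theorem for all H\"ormander operators with drift, and an exact criterion for kinetic Fokker--Planck operators with a general velocity field. We then prove almost sure homogenization of the Kolmogorov equation in ergodic media which oscillate in time, position and velocity.
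\end{abstract}

\section{Introduction}

This paper is concerned with the weak limits of solutions of degenerate parabolic equations
\begin{equation}\label{eq}
Tu_n+X^*a_n(t,y,Xu_n)=f .
\end{equation}
Here $T=\partial_t+b\cdot\nabla_y$ is a transport operator and $X=(X_1,\dots,X_m)$ is a family of vector fields. The functions $a_n$ are Lipschitz and strongly monotone in the last variable, uniformly in $n$, and merely measurable in $(t,y)$. The model is the kinetic Fokker--Planck, or Kolmogorov, equation
\begin{equation}\label{kfp}
\partial_tu_n+v\cdot\nabla_xu_n=\dv_v a_n(t,x,v,\nabla_vu_n)+f,
\end{equation}
which describes particles scattered by a heterogeneous medium. The first question of homogenization theory is whether, along a subsequence, the limits of the $u_n$ solve an equation of the same form.

For uniformly elliptic and parabolic equations the answer is yes. This is the compactness theorem of Spagnolo \cite{sp} and of Murat and Tartar \cite{mt,ta}. Time dependent coefficients were treated by Colombini and Spagnolo \cite{cs} and by Zhikov, Kozlov and Oleinik \cite{zko}, and monotone parabolic operators by Svanstedt \cite{sv}. The theorem has been extended to operators built on vector fields by Maione, Pinamonti and Serra Cassano \cite{mps} and by Maione, Paronetto and Vecchi \cite{mpv}. The latter paper is the closest to ours. It has no drift, and its hypotheses make the Sobolev space of $X$ compactly embedded in a Lebesgue space. An abstract version under a compactness assumption is given by Buchinger, Porfido and Waurick \cite{bpw}. In the other direction, Tartar \cite{ta1} showed by examples that homogenization can produce memory terms when compactness is missing.

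These theorems do not cover (\ref{kfp}). A bound on $\nabla_vu$ gives no compactness in $x$, and the drift is controlled only in a negative norm. Much is known about a single equation (\ref{kfp}), including its hypoelliptic estimates (H\"ormander \cite{ho}, Bouchut \cite{bo}) and its De Giorgi theory (Golse, Imbert, Mouhot and Vasseur \cite{gimv}). Albritton, Armstrong, Mourrat and Novack \cite{aamn} developed a variational theory for the kinetic Fokker--Planck equation with homogenization as their stated motivation. The homogenization results known to us concern special structures. Hairer and Pavliotis \cite{hp} and Gaddy \cite{ga} treat Langevin dynamics with periodic forces. Litsg{\aa}rd and Nystr\"om \cite{ln} treat periodic diffusion matrices which depend only on the velocity. To our knowledge, the general compactness problem has remained open for (\ref{kfp}), and no necessary and sufficient condition has been available for (\ref{eq}).

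We show that the compactness theorem holds for (\ref{eq}) exactly when bounded sets of the energy space are precompact in $L^1_{\loc}$. The sufficiency follows the method of oscillating test functions of Murat and Tartar, with two changes. The test functions are built by a contraction argument on weakly convergent sequences, which needs no boundary value problem for $T$. The div-curl lemma is replaced by a weighted one, in the spirit of the truncations of Boccardo and Murat \cite{bm}, which needs only convergence in measure.

The necessity is the harder part, because there are no given oscillations to work with. Starting from an arbitrary non-compact sequence, we design a mixture of two isotropic materials. It creates an oscillation during one time interval and turns it into a macroscopic flux during a later one, when the macroscopic solution is zero. The effect is of second order in the contrast, as in Tartar's small amplitude homogenization \cite{ta}.

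The results are qualitative. They are restricted to fluxes of linear growth, whereas \cite{mpv} allows power growth in the case without drift.

\section{The main results}

We write $z=(t,y)\in\R^{1+N}$ and
\[
T=\partial_t+b(z)\cdot\nabla_y,\qquad X_j=c_j(z)\cdot\nabla_y,\qquad X^*F=-\sum_{j=1}^m\dv_y(c_jF_j).
\]
The following conditions are assumed throughout.
\begin{description}
\item[(H.1).] $b,c_1,\dots,c_m:\R^{1+N}\to\R^N$ are globally Lipschitz, and the $c_j$ are bounded.
\item[(H.2).] $c_1(z),\dots,c_m(z)$ are linearly independent for a.e. $z$.
\end{description}
For $u\in L^2_{\loc}$, the distributions $Tu$ and $Xu$ are well defined. For an open set $U\subset\R^{1+N}$, the energy space $W(U)$ consists of the $u\in L^2(U)$ such that $Xu\in L^2(U)$ and $Tu=g+X^*F$ for some $g,F\in L^2(U)$. It is a Hilbert space with the norm
\[
\|u\|_W^2=\|u\|_{L^2}^2+\|Xu\|_{L^2}^2+\min\big(\|g\|_{L^2}^2+\|F\|_{L^2}^2\big).
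\]
The space $W_{\loc}(U)$ is defined in the usual way. Multiplication by a function of $C_c^\infty(U)$ maps it continuously into $W(\R^{1+N})$. The compact embedding condition is
\begin{description}
\item[(CE).] Every bounded sequence in $W_{\loc}(U)$ has a subsequence which converges in $L^1_{\loc}(U)$.
\end{description}
Using cut-off functions, we see that (CE) passes to open subsets of $U$.

\begin{defi}
Let $0<\alpha\le\beta$. The class $M(\alpha,\beta)$ consists of the functions $a:U\times\R^m\to\R^m$, measurable in $z$, such that for a.e. $z$ we have $a(z,0)=0$ and
\begin{equation}\label{M}
\big(a(z,\xi)-a(z,\xi')\big)\cdot(\xi-\xi')\ge\max\big\{\alpha|\xi-\xi'|^2,\ \beta^{-1}|a(z,\xi)-a(z,\xi')|^2\big\}
\end{equation}
for all $\xi,\xi'$.
\end{defi}

\begin{defi}\label{H}
A sequence $a_n\in M(\alpha,\beta)$ H-converges on $U$ to a function $a$ if the following holds for every subsequence and every open $U'\subset U$. Suppose that
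\begin{equation}\label{loc}
Tu_n+X^*a_n(z,Xu_n)=g_n+X^*F_n\quad\text{in }U',
\end{equation}
that $g_n,F_n$ converge strongly in $L^2_{\loc}(U')$, and that $(u_n,Xu_n)\wto(u,Xu)$ weakly in $L^2_{\loc}(U')$. Then $a_n(z,Xu_n)\wto a(z,Xu)$ weakly in $L^2_{\loc}(U')$.
\end{defi}

A slab is a set $S=(t_0,t_1)\times\R^N$ with $t_0,t_1$ finite. For $u_0\in L^2(\R^N)$ and $f=g+X^*F$ with $g,F\in L^2(S)$, we consider the Cauchy problem
\begin{equation}\label{cp}
Tu+X^*a(z,Xu)=f\ \text{ in }S,\qquad u(t_0)=u_0 .
\end{equation}
It has a unique solution in $W(S)$ by Lemma \ref{cauchy} below. Our two main theorems show together that $M(\alpha,\beta)$ is compact under H-convergence, for all $\alpha\le\beta$, if and only if (CE) holds.

\begin{thm}\label{suff}
Assume that (CE) holds in $U$.

{\rm(i)} Every sequence in $M(\alpha,\beta)$ has a subsequence which H-converges on $U$ to some $a\in M(\alpha,\beta)$.

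{\rm(ii)} Let $U=S$ be a slab and let $a_n$ H-converge to $a\in M(\alpha,\beta)$. Let $u_n,u$ solve (\ref{cp}) with the coefficients $a_n,a$ and the same data. Then $u_n(t)\to u(t)$ strongly in $L^2(\R^N)$ for every $t\in[t_0,t_1]$, and $a_n(z,Xu_n)\wto a(z,Xu)$ weakly in $L^2(S)$.
\end{thm}

\begin{thm}\label{nec}
Assume that (CE) fails in $U$. Then there are a slab $S$, a nonempty open set $Z\subset U\cap S$ and measurable sets $E_n\subset U$ such that, for all small $\delta>0$, the coefficients
\[
a_n(z,\xi)=\big(1-\delta1_{E_n}(z)\big)\xi
\]
have the following property. For every subsequence there are a further subsequence and a source $f$, independent of $n$, such that the solutions of (\ref{cp}) with $u_0=0$ have a weak limit which vanishes on $Z$, while their fluxes have a weak limit which is not zero on $Z$. In particular, no subsequence of $a_n$ H-converges on $U$.
\end{thm}

The next two theorems decide (CE) for the main classes of operators.

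\begin{thm}\label{hor}
Let $b$ and the $c_j$ be smooth in $U$. Let $U_H$ be the set of points of $U$ where $T,X_1,\dots,X_m$ and their iterated brackets span $\R^{1+N}$. If $U\setminus U_H$ has measure zero, then (CE) holds. If $U\setminus U_H$ has an interior point, then (CE) fails. In particular, for analytic fields on a connected set $U$, (CE) holds if and only if $U_H\neq\emptyset$.
\end{thm}

\begin{thm}\label{kin}
Let $y=(x,v)\in\R^{d'}\times\R^d$, $X=\nabla_v$ and $T=\partial_t+\mathbf b(v)\cdot\nabla_x$, with $\mathbf b$ Lipschitz. Let $U=O\times V$, where $O\subset\R^{1+d'}$ and $V\subset\R^d$ are nonempty open sets. Then (CE) is equivalent to
\begin{description}
\item[(N).] If $(\zeta_0,\zeta)\in\R^{1+d'}\setminus\{0\}$, $w\in H^1(\R^d)$ has compact support in $V$, and $(\zeta_0+\mathbf b\cdot\zeta)w=0$ a.e., then $w=0$.
\end{description}
Under (N), bounded sequences in $W_{\loc}(U)$ are precompact in $L^2_{\loc}(U)$.
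\end{thm}

\begin{rmk}\rm
The non-degeneracy condition of velocity averaging \cite{lpt} asks that the sets $\{\zeta_0+\mathbf b\cdot\zeta=0\}$ have measure zero. Condition (N) is strictly weaker. For $d=d'=1$ it says that $\mathbf b$ is not constant on any interval of $V$. It therefore holds for a smooth, nowhere locally constant $\mathbf b$ which vanishes on a Cantor set of positive measure. All derivatives of $\mathbf b$ vanish on that set, so H\"ormander's condition fails there too.
\end{rmk}

Finally we take $\mathbf b(v)=v$ and identify the limit in a random medium. The Galilean group is $\R^{1+2d}$ with the product and dilations
\[
(t,x,v)\circ(t',x',v')=(t+t',\,x+x'+t'v,\,v+v'),\qquad \Lambda_R(t,x,v)=(R^2t,R^3x,Rv).
\]
Let $(\Omega,\mathcal F,P)$ be a probability space with $\mathcal F$ countably generated. Let $(\tau_z)$ be a jointly measurable, ergodic family of measure preserving maps with $\tau_0=\mathrm{id}$ and $\tau_{z\circ z'}=\tau_{z'}\tau_z$. Let $a_0:\Omega\times\R^d\to\R^d$ be measurable, with $a_0(\omega,0)=0$, and let it satisfy (\ref{M}) for every $\omega$.

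\begin{thm}\label{rand}
There is a deterministic $\bar a\in M(\alpha,\beta)$, independent of $z$, such that almost surely
\[
a_\varepsilon(z,\xi)=a_0(\tau_{\Lambda_{1/\varepsilon}z}\omega,\xi)
\]
H-converges to $\bar a$ on $\R^{1+2d}$ along every sequence $\varepsilon\to0$.
\end{thm}

An example is the scalar coefficient equal to $\alpha$ on $\bigcup_{z\in\Pi}z\circ(-1,1)^{1+2d}$ and to $\beta$ elsewhere, where $\Pi$ is a Poisson process of unit intensity.

In Section 3 we construct solutions with a prescribed weak limit. In Section 4 we use the compact embedding to identify the limiting fluxes and prove Theorem \ref{suff}. Theorem \ref{nec} is proved in Section 5, Theorems \ref{hor} and \ref{kin} in Section 6, and Theorem \ref{rand} in Section 7.

\section{The weak convergence}

Condition (CE) is not used in this section. The first two lemmas are of a standard kind. For $f=g+X^*F$ we put $\langle f,w\rangle=\int_{\R^N}(gw+F\cdot Xw)\,dy$.

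\begin{lem}\label{calc}
{\rm(i)} The functions of $H^1(S)$ with bounded support are dense in $W(S)$. An element with compact support in $S$ is a limit of smooth functions supported in any given neighbourhood of its support.

{\rm(ii)} $W(S)$ embeds continuously in $C([t_0,t_1];L^2(\R^N))$, and for $u,w\in W(S)$,
\begin{equation}\label{prod}
\frac{d}{dt}\int uw\,dy=\int(\dv b)uw\,dy+\langle Tu,w\rangle+\langle Tw,u\rangle .
\end{equation}

{\rm(iii)} Let $w\in W_{\loc}(U)$ with $Tw=g+X^*F$, and let $\eta\in C^2(\R)$ with $\eta''$ bounded. Then
\begin{equation}\label{chain}
T\eta(w)=\eta'(w)g+\eta''(w)F\cdot Xw+X^*\big(\eta'(w)F\big).
\end{equation}
\end{lem}

{\em Proof.} Let $\chi_R(y)=\chi(y/R)$ be a smooth cut-off. By (H.1), $T\chi_R$ and $X\chi_R$ are bounded on $S$ uniformly in $R\ge1$ and tend to zero pointwise. Hence $\chi_Rw\to w$ in $W(S)$, and we may assume that $w$ has bounded support.

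Let $J_\varepsilon$ be a mollifier in $y$. Friedrichs' commutator lemma (see \cite[Lemma II.1]{dl}) states that $c\cdot\nabla J_\varepsilon w-J_\varepsilon(c\cdot\nabla w)\to0$ in $L^2$ when $c$ is Lipschitz and $w\in L^2$. Applying it to $b$ and the $c_j$, we get $XJ_\varepsilon w\to Xw$ in $L^2$, and $TJ_\varepsilon w=g_\varepsilon+X^*J_\varepsilon F$ with $g_\varepsilon\to g$ in $L^2$. In particular $J_\varepsilon w\in H^1(S)$. For compact supports we can then mollify in $t$. This proves (i).

Formula (\ref{prod}) is classical for $H^1$ functions with bounded support, and it gives $\sup_t\|w(t)\|_{L^2}\le C\|w\|_W$ for them. So (ii) follows from (i). Formula (\ref{chain}) is local and holds for $J_\varepsilon w$. It passes to the limit because $\eta'(J_\varepsilon w)$ converges in $L^2_{\loc}$ and $\eta''(J_\varepsilon w)$ converges boundedly in measure. \eop

Fix $\lambda$ with $2\lambda=\|\dv b\|_\infty+1$, and let $\|\cdot\|_\lambda$ be the norm of $L^2(S,e^{-2\lambda t}dz)$. If $Tu+X^*\sigma=f$ and $u(t_0)=u_0$, then (\ref{prod}) gives
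\begin{multline}\label{en}
e^{-2\lambda t}\|u(t)\|_{L^2}^2+\int_{t_0}^te^{-2\lambda s}\int\big[(2\lambda-\dv b)u^2+2\sigma\cdot Xu\big]dy\,ds\\
=e^{-2\lambda t_0}\|u_0\|_{L^2}^2+2\int_{t_0}^te^{-2\lambda s}\langle f,u\rangle\,ds .
\end{multline}

\begin{lem}\label{cauchy}
{\rm(i)} Let $\kappa>0$ and $a(z,\xi)=\kappa\xi$. Then (\ref{cp}) has a unique solution in $W(S)$, which is a bounded linear function of the data. Denote by $\mathcal R_\kappa f$ the solution with $u_0=0$. The operator $\mathcal P_\kappa=\kappa X\mathcal R_\kappa X^*$ satisfies $\|\mathcal P_\kappa F\|_\lambda\le\|F\|_\lambda$. If $f=0$ and $|u_0|\le1$, then $|u|\le1$.

{\rm(ii)} Every $a\in M(\alpha,\beta)$ can be written as $a(z,\xi)=\beta(\xi-p(z,\xi))$, where $p$ is Lipschitz in $\xi$ with constant $\sqrt{1-\alpha/\beta}$. Problem (\ref{cp}) has a unique solution in $W(S)$, bounded uniformly in $a\in M(\alpha,\beta)$.
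\end{lem}

{\em Proof.} (i) The equation for $e^{-\lambda t}u$ corresponds to the form
\[
\mathcal E(u,\varphi)=\int_S\big[u(\lambda\varphi-T\varphi-\varphi\dv b)+\kappa Xu\cdot X\varphi\big]dz,\qquad\varphi\in C_c^\infty([t_0,t_1)\times\R^N).
\]
We have $\mathcal E(\varphi,\varphi)\ge\frac12\|\varphi(t_0)\|^2+\frac12\|\varphi\|^2+\kappa\|X\varphi\|^2$ in $L^2$ norms. Lions' extension of the Lax--Milgram lemma \cite[Ch. III]{li} gives a weak solution with $u,Xu\in L^2(S)$. It lies in $W(S)$ by the equation, and it takes the value $u_0$ by (\ref{prod}). Uniqueness and both bounds follow from (\ref{en}).

For the last assertion take a convex $\eta$, with $\eta''$ bounded, whose zero set is $[-1,1]$. Testing (\ref{chain}) with $\chi_R$ and letting $R\to\infty$, we get $\frac d{dt}\int\eta(u)dy\le\|\dv b\|_\infty\int\eta(u)dy$. Hence $\eta(u)=0$.

(ii) Write $\Delta$ for increments in $\xi$. By (\ref{M}),
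\[
|\Delta p|^2=|\Delta\xi|^2-2\beta^{-1}\Delta a\cdot\Delta\xi+\beta^{-2}|\Delta a|^2\le(1-\alpha/\beta)|\Delta\xi|^2 .
\]
Let $u^0$ solve the linear problem with $\kappa=\beta$ and the same data. Then (\ref{cp}) reads $u=u^0+\beta\mathcal R_\beta X^*p(Xu)$. This is a contraction for the unknown $Xu$ in the norm $\|\cdot\|_\lambda$. \eop

The reduction to a contraction goes back to Zarantonello \cite{za}. We now apply it to whole sequences. Put $[\phi_n]=\limsup_n\|\phi_n\|_\lambda$. If $\phi_n\wto\phi$ in $L^2(S)$, then $\|\phi_n-\phi\|_\lambda^2=\|\phi_n\|_\lambda^2-\|\phi\|_\lambda^2+o(1)$. Therefore
\begin{equation}\label{proj}
[\phi_n-\phi]\le[\phi_n]\qquad\text{and}\qquad\|\phi\|_\lambda\le[\phi_n].
\end{equation}

\begin{lem}\label{seed}
Let $\kappa>0$ and $a_n=\kappa(\xi-p_n)$, where $p_n(z,\xi)$ is measurable in $z$, vanishes at $\xi=0$, and is Lipschitz in $\xi$ with a constant $q<1$. Let $\ell\in C_c^\infty(S)$. Along a subsequence there are $G\in L^2(S;\R^m)$ and $r_n\wto0$ in $W(S)$ such that
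\begin{equation}\label{fix}
r_n=\kappa\mathcal R_\kappa X^*\big(p_n(X\ell+Xr_n)-G\big),\qquad p_n(X\ell+Xr_n)\wto G .
\end{equation}
Consequently $u_n=\ell+r_n$ solves (\ref{cp}) with the coefficient $a_n$, with $u_0=0$ and with the fixed source $f=T\ell+\kappa X^*(X\ell-G)$. Moreover $a_n(Xu_n)\wto\kappa(X\ell-G)$.
\end{lem}

{\em Proof.} Put $\xi_n^0=0$. Along a diagonal subsequence we can define, for all $k\ge0$,
\[
G^k=\text{weak-}\lim_np_n(X\ell+\xi_n^k),\qquad\xi_n^{k+1}=\mathcal P_\kappa\big(p_n(X\ell+\xi_n^k)-G^k\big).
\]
Let $d_k=[\xi_n^{k+1}-\xi_n^k]$. By (\ref{proj}), $d_k\le qd_{k-1}$ and $\|G^k-G^{k-1}\|_\lambda\le qd_{k-1}$. So $d_k\to0$, and $G^k$ converges strongly to some $G$.

Let $\xi_n$ be the fixed point of the contraction $\xi\mapsto\mathcal P_\kappa(p_n(X\ell+\xi)-G)$. Then
\[
\|\xi_n-\xi_n^k\|_\lambda\le q\|\xi_n-\xi_n^k\|_\lambda+\|G-G^k\|_\lambda+\|\xi_n^{k+1}-\xi_n^k\|_\lambda .
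\]
Hence $[\xi_n-\xi_n^k]\to0$ as $k\to\infty$, and it follows that $p_n(X\ell+\xi_n)\wto G$. Put $r_n=\kappa\mathcal R_\kappa X^*(p_n(X\ell+\xi_n)-G)$. Then $Xr_n=\xi_n$, and $r_n\wto0$ because $\mathcal R_\kappa$ is linear and bounded. The remaining assertions follow by substitution. \eop

\section{The strong convergence and the identification of the limiting fluxes}

In this section we assume that (CE) holds in $U$.

\begin{lem}\label{dc}
Let $Tw_n+X^*\sigma_n=g_n+X^*F_n$ in an open set $U'\subset U$. Suppose that $(w_n,Xw_n,\sigma_n)\wto(w,Xw,\sigma)$ weakly and $(g_n,F_n)\to(g,F)$ strongly in $L^2_{\loc}(U')$. Then there are functions $0<\theta_n\le1$, which tend to $1$ locally in measure, such that
\[
\int\varphi\,\theta_n\,\sigma_n\cdot Xw_n\,dz\longrightarrow\int\varphi\,\sigma\cdot Xw\,dz\qquad\text{for all }\varphi\in C_c^\infty(U').
\]
\end{lem}

{\em Proof.} The difference $r_n=w_n-w$ satisfies $Tr_n=g_n-g+X^*H_n$, where $H_n=F_n-F-(\sigma_n-\sigma)$. By (CE), $r_n\to0$ in $L^1_{\loc}$. Take $\eta(s)=\sqrt{1+s^2}-1$ and $\theta_n=\eta''(r_n)=(1+r_n^2)^{-3/2}$. By (\ref{chain}),
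\[
\int\varphi\theta_nH_n\cdot Xr_n=-\int\eta(r_n)(T\varphi+\varphi\dv b)-\int\eta'(r_n)\big(\varphi(g_n-g)+H_n\cdot X\varphi\big).
\]
The right side tends to zero, because $\eta(r_n)\to0$ in $L^1_{\loc}$ and $\eta'(r_n)\to0$ in $L^2_{\loc}$. Since $F_n\to F$ strongly, we obtain $\int\varphi\theta_n(\sigma_n-\sigma)\cdot(Xw_n-Xw)\to0$. Now expand the product, and use that $\theta_n\sigma\to\sigma$ and $\theta_nXw\to Xw$ strongly in $L^2_{\loc}$. \eop

\begin{cor}\label{mono}
Let $u_n,u_n'$ be two sequences as in Definition \ref{H}, for the same $a_n\in M(\alpha,\beta)$, with limits $u,u'$. Suppose that their fluxes converge weakly to $\sigma,\sigma'$. Then a.e. in $U'$,
\begin{equation}\label{mon}
(\sigma-\sigma')\cdot(Xu-Xu')\ge\max\big\{\alpha|Xu-Xu'|^2,\ \beta^{-1}|\sigma-\sigma'|^2\big\}.
\end{equation}
\end{cor}

{\em Proof.} Apply Lemma \ref{dc} to $w_n=u_n-u_n'$ and $\sigma_n=a_n(Xu_n)-a_n(Xu_n')$, with $\varphi\ge0$. By (\ref{M}), $\theta_n\sigma_n\cdot Xw_n$ dominates both $\alpha|\sqrt{\theta_n}Xw_n|^2$ and $\beta^{-1}|\sqrt{\theta_n}\sigma_n|^2$. The factor $\sqrt{\theta_n}$ does not change weak limits in $L^2_{\loc}$. So (\ref{mon}) follows by weak lower semicontinuity. \eop

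{\em Proof of Theorem \ref{suff}.} (i) Extend $a_n$ outside $U$ by $\beta\xi$. Let $D_k$ be the ball of radius $k$ about the origin of $\R^{1+N}$, and let $S_k=(-k-1,k+1)\times\R^N$. For $e\in\mathbb Q^N$ choose $\ell_{k,e}\in C_c^\infty(S_k)$ equal to $e\cdot y$ on $D_k$. On $D_k$ we have $X\ell_{k,e}=\mathbf c(z)e$, where $\mathbf c(z)$ is the matrix with rows $c_j(z)$.

By Lemmas \ref{cauchy}(ii) and \ref{seed} and a diagonal argument, there is one subsequence along which, for every $(k,e)$, we have solutions $u_n^{k,e}\wto\ell_{k,e}$ with a fixed source. Their fluxes converge weakly to some $\sigma^{k,e}$.

We apply Corollary \ref{mono} to each pair of these sequences, and also compare them with the zero solution. There are countably many pairs. So for a.e. $z\in U$ the rule
\[
a(z,\mathbf c(z)e)=\sigma^{k,e}(z),\qquad z\in D_k,\ e\in\mathbb Q^N,
\]
defines a function on $\mathbf c(z)\mathbb Q^N$ which vanishes at $0$ and satisfies (\ref{M}). In particular it is $\beta$-Lipschitz. By (H.2) its domain is dense in $\R^m$, and we extend it by continuity. On $U\cap D_k$ the components of the extension are
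\[
a_j(z,\xi)=\inf_{e\in\mathbb Q^N}\big(\sigma_j^{k,e}(z)+\beta|\xi-\mathbf c(z)e|\big).
\]
They are measurable in $z$, so $a\in M(\alpha,\beta)$.

Now let $u_n$ be as in Definition \ref{H}, and let $\sigma$ be a weak cluster point of its fluxes. Comparing $u_n$ with $u_n^{k,e}$ in Corollary \ref{mono}, we find that a.e. in $U'$,
\[
|\sigma(z)-a(z,\mathbf c(z)e)|\le\beta|Xu(z)-\mathbf c(z)e|\qquad\text{for all }e\in\mathbb Q^N .
\]
Letting $\mathbf c(z)e\to Xu(z)$ gives $\sigma=a(z,Xu)$. This proves (i).

(ii) The $u_n$ are bounded in $W(S)$. By H-convergence and Lemma \ref{calc}(ii), every weak cluster point solves (\ref{cp}) with the coefficient $a$. So $u_n\wto u$ in $W(S)$, $u_n(t)\wto u(t)$ for every $t$, and $\sigma_n=a_n(Xu_n)\wto\sigma=a(Xu)$.

Write (\ref{en}) for $u_n$. The right side converges to the right side for $u$. We claim that each of the three terms on the left is lower semicontinuous along the sequence. This is clear for the two terms which are quadratic in $u_n$. For the third, note that $\sigma_n\cdot Xu_n\ge0$. So for $\varphi\in C_c^\infty((t_0,t)\times\R^N)$ with $0\le\varphi\le1$, Lemma \ref{dc} gives
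\[
\liminf_n\int_{t_0}^t\!\!\int e^{-2\lambda s}\sigma_n\cdot Xu_n\ge\int\varphi\,e^{-2\lambda s}\sigma\cdot Xu,
\]
and we let $\varphi\uparrow1$. Since the sum of the three terms converges, each of them converges. Thus $\|u_n(t)\|_{L^2}\to\|u(t)\|_{L^2}$, and the convergence is strong. \eop

\section{The necessity of the compact embedding}

{\em Proof of Theorem \ref{nec}.} The positive constants $c,C$ below do not depend on $n$, $h$ or $\delta$. In Steps 1--4 we pass to subsequences without changing notation.

\medskip
{\em Step 1. Localization.} Since (CE) fails, after subtracting a weak limit we have a bounded sequence $w_n\wto0$ in $W_{\loc}(U)$ which does not tend to zero in $L^1_{\loc}(U)$. It is bounded in $L^2_{\loc}$, and the open set $\{c_1\ne0\}$ has full measure. So there is a point $z_0=(s_0,y_0)\in U$ with $c_1(z_0)\ne0$ such that $w_n$ does not tend to zero in $L^1$ of any neighbourhood of $z_0$.

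Let $B_s$ be the ball of radius $s$ about $y_0$, and put
\[
\ell_0(y)=c_1(z_0)\cdot y,\qquad Y=\sum_{j=1}^m(X_j\ell_0)X_j .
\]
Choose a bounded open interval $I\ni s_0$ and $r>0$ such that the closure of $I\times B_{6r}$ lies in $U$, and $Y\ell_0=|X\ell_0|^2\ge c$ on it. After multiplication by a cut-off, $w_n$ is bounded in $W(\R^{1+N})$, is supported in $I'\times B_r$ for a compact interval $I'\subset I$, and satisfies $\|w_n\|_{L^1}\ge c$. Let $S=I\times\R^N$, and let $h>0$ be small, with $5h<\operatorname{dist}(I',\partial I)$.

\medskip
{\em Step 2. Two inequalities.} Let $s\le5r$ be a positive integer multiple of $r$. If $u,Xu\in L^2$, then for a.e. $t\in I$,
\begin{equation}\label{poin}
\int_{B_s}|u|\,dy\le C\int_{B_{s+r}}|Yu|\,dy+C\int_{B_{s+r}\setminus B_s}|u|\,dy .
\end{equation}
Indeed, write $Y=\mathbf y\cdot\nabla_y$ and $\omega=e^{-K\ell_0}$. For large $K$ we have $-\dv(\omega\mathbf y)=(KY\ell_0-\dv\mathbf y)\omega\ge c$ on $I\times B_{6r}$. Hence $c\int|\varphi|\le\int\omega Y|\varphi|\le C\int|Y\varphi|$ for $\varphi\in C_c^\infty(B_{6r})$. We apply this to a cut-off of $J_\varepsilon u$ and let $\varepsilon\to0$.

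Next let $u$ solve $\pm Tu+X^*Xu=X^*\Phi$ on a subinterval of $I$ of length at most $5h$. The equation is solved forward for the sign $+$ and backward for the sign $-$; Lemma \ref{cauchy} covers both cases by time reversal. If $\Phi$ and the starting value vanish outside $B_s$, then
\begin{equation}\label{tail}
\sup_t\|u(t)\|_{L^2(B_{s+r}^c)}^2\le Ch\sup_t\|u(t)\|^2_{L^2(B_s^c)} .
\end{equation}
To see this, take a smooth $\chi(y)$ equal to $0$ on $B_s$ and to $1$ outside $B_{s+r}$. By (\ref{prod}) and Young's inequality, $\pm\frac d{dt}\int\chi^2u^2\le C\int_{B_s^c}u^2$, and we integrate in time.

\medskip
{\em Step 3. Oscillating backward solutions.} Write $Tw_n=g_n+X^*F_n$, and put
\[
e_n(t)=\int\big(w_n^2+|Xw_n|^2+g_n^2+|F_n|^2\big)dy,
\]
so that $\int e_n\,dt\le C$. We have $\sup_t\|w_n(t)\|_{L^2}\le C$ and $\|w_n\|_{L^1}\ge c$. So for some $c_0>0$, the set of times at which $\|w_n(t)\|_{L^1}\ge c_0$ has measure at least $c$. By Fubini's theorem this set contains a time $t_n$ with $\int_{t_n-5h}^{t_n}e_n\,dt\le Ch$. Let $\psi_n^0$ solve
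\[
-T\psi_n^0+X^*X\psi_n^0=0\ \text{ on }(t_n-5h,t_n)\times\R^N,\qquad\psi_n^0(t_n)=\operatorname{sign}w_n(t_n),
\]
where $\operatorname{sign}0=0$. By Lemma \ref{cauchy}, $|\psi_n^0|\le1$ and $\sup_t\|\psi_n^0(t)\|_{L^2}+\|X\psi_n^0\|_{L^2}\le C$. By (\ref{tail}), $\|\psi_n^0(t)\|_{L^2(B_{2r}^c)}\le C\sqrt h$. By (\ref{prod}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{pair}
\int\psi_n^0(t)w_n(t)\,dy\ge c_0-C\sqrt h,\qquad t_n-5h\le t\le t_n .
\end{equation}
We may assume that $t_n\to t_*$. Put
\[
J=(t_*-4h,t_*-h),\qquad J_1=(t_*-4h,t_*-3h),\qquad J_2=(t_*-2h,t_*-h).
\]
For large $n$, $\psi_n^0$ is defined on $J\times\R^N$. Let $\psi_n$ be the difference between $\psi_n^0$ and its weak limit there. Then $\psi_n\wto0$, $|\psi_n|\le2$, and $\psi_n$ satisfies the same equation and the same $L^2$ bounds. Since $w_n\wto0$, (\ref{pair}) gives
\[
h(c_0-C\sqrt h)-o(1)\le\int_{J_1}\!\int\psi_nw_n\le C\sqrt h\,\|\psi_n\|_{L^1(J_1\times B_r)}^{1/2}.
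\]
For small $h$ it follows that $\liminf\|\psi_n\|_{L^1(J_1\times B_r)}\ge ch$.

Let $Z_1=J_1\times B_{3r}$. By (\ref{poin}) with $s=2r$, we get $\liminf\int_{Z_1}|Y\psi_n|\ge ch-Ch^{3/2}$. Since $Y\psi_n\wto0$, for small $h$ we conclude that
\begin{equation}\label{one}
\liminf_n\int_{Z_1}(Y\psi_n)^+\,dz\ge ch .
\end{equation}

\medskip
{\em Step 4. Oscillating forward solutions.} Let $E_n^1=\{z\in Z_1:Y\psi_n>0\}$. We may assume that $1_{E_n^1}$ has a weak limit $\theta$. On the slab $S$ define
\[
\Phi_n=(1_{E_n^1}-\theta)X\ell_0,\qquad\rho_n=\mathcal R_1X^*\Phi_n .
\]
Then $\Phi_n\wto0$ and $\rho_n\wto0$. Moreover $\rho_n$ vanishes before $J$, and $\sup_t\|\rho_n(t)\|_{L^2}^2\le C\|\Phi_n\|_{L^2}^2\le Ch$. Using (\ref{tail}) with $s=3r$ and then with $s=4r$, we get
\begin{equation}\label{tl}
\|\rho_n(t)\|_{L^2(B_{5r}^c)}\le Ch^{3/2},\qquad t\in J .
\end{equation}
Apply (\ref{prod}) to $\rho_n$ and $\psi_n$. The terms $X\rho_n\cdot X\psi_n$ cancel, and the term with $\dv b$ contributes $O(h^{3/2})$. So for $t\in J_2$,
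\[
\int\rho_n(t)\psi_n(t)\,dy=\int_{Z_1}(Y\psi_n)^+-\int_{Z_1}\theta\,Y\psi_n+O(h^{3/2}).
\]
The second integral on the right tends to zero. From (\ref{one}), (\ref{tl}) and $|\psi_n|\le2$ we deduce that $\|\rho_n(t)\|_{L^1(B_{5r})}\ge ch$ for all $t\in J_2$, when $h$ is small and $n$ is large.

Let $Z=J_2\times B_{6r}$. By (\ref{poin}) with $s=5r$ and by (\ref{tl}), $\liminf\int_Z|Y\rho_n|\ge ch^2-Ch^{5/2}$. We now fix $h$ small enough. Since $Y\rho_n\wto0$,
\begin{equation}\label{two}
\gamma:=\liminf_n\int_Z(Y\rho_n)^+\,dz>0 .
\end{equation}

\medskip
{\em Step 5. The mixture.} Put
\[
E_n=E_n^1\cup\{z\in Z:Y\rho_n>0\}.
\]
Choose $\ell\in C_c^\infty(S)$ equal to $\ell_0$ on $Z_1$ and to zero for $t\ge t_*-2h$. Let $0<\delta<1/2$, and take any subsequence. We apply Lemma \ref{seed} to it, with $\kappa=1$ and $p_n(z,\xi)=\delta1_{E_n}\xi$. This gives solutions $u_n=\ell+r_n\wto\ell$ of (\ref{cp}), with zero initial value and a fixed source. Their fluxes converge weakly to $X\ell-G$. Since $\ell=0$ on $Z$, it remains to show that $G$ is not zero on $Z$.

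We have $1_{E_n}X\ell=1_{E_n^1}X\ell_0\wto\theta X\ell_0$. So by (\ref{fix}), $\delta1_{E_n}Xr_n$ converges weakly to $G'=G-\delta\theta X\ell_0$, and
\[
Xr_n=\delta X\rho_n+\mathcal P_1\big(\delta1_{E_n}Xr_n-G'\big).
\]
By (\ref{proj}), $[Xr_n-\delta X\rho_n]\le\delta[Xr_n]$. Hence $[Xr_n]\le C\delta$, and then $[Xr_n-\delta X\rho_n]\le C\delta^2$. On $Z$ we have $G=G'$. So by (\ref{two}),
\[
\int_ZG\cdot X\ell_0\,dz=\lim_n\delta\int_{Z\cap E_n}Yr_n\,dz\ge\gamma\delta^2-C\delta^3,
\]
which is positive for small $\delta$.

Finally, suppose that a subsequence had an H-limit $a$. The zero solutions would give $a(z,0)=0$ a.e. on $Z$, and the solutions just constructed would give $a(z,0)=-G(z)$ a.e. on $Z$. This is a contradiction. \eop

\section{The H\"ormander and kinetic operators}

{\em Proof of Theorem \ref{hor}.} The set $U_H$ is open. We use H\"ormander's inequality \cite[(3.4), proved in Sections 4 and 5]{ho}. It states that for each compact $K\subset U_H$ there are $s,C>0$ such that, for smooth $\varphi$ supported in $K$,
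\[
\|\varphi\|_{H^s}\le C\big(\|\varphi\|_{L^2}+\|X\varphi\|_{L^2}+\|T\varphi\|_*\big).
\]
Here $\|\cdot\|_*$ is the norm dual to $\|\varphi\|_{L^2}+\|X\varphi\|_{L^2}$. The right side is at most $C\|\varphi\|_W$. By Lemma \ref{calc}(i) and Rellich's theorem, bounded sequences in $W_{\loc}(U)$ are precompact in $L^2_{\loc}(U_H)$. If $U\setminus U_H$ is a null set, the bound in $L^2_{\loc}(U)$ then gives precompactness in $L^1_{\loc}(U)$.

Suppose that $U\setminus U_H$ contains a nonempty open set. Choose a point of this set where the rank of the Lie algebra is maximal. Near it the rank is constant and at most $N$. By Frobenius' theorem there is a smooth local function $\phi$ with $d\phi\ne0$, $T\phi=0$ and $X\phi=0$. For a nonzero cut-off $\chi$, the sequence $\chi\cos(n\phi)$ is bounded in $W$ and tends to zero weakly. Its $L^1$ norm tends to $\frac2\pi\|\chi\|_{L^1}$, so (CE) fails.

In the analytic case, $U\setminus U_H$ is the common zero set of a family of analytic determinants. It is either a null set or all of $U$. \eop

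{\em Proof of Theorem \ref{kin}.} Suppose that (N) fails for $(\zeta_0,\zeta)$ and $w\ne0$. Take a nonzero $\chi\in C_c^\infty(O)$ and put
\[
w_n=\chi(t,x)\,w(v)\cos\big(n(\zeta_0t+\zeta\cdot x)\big).
\]
When we apply $T$, the term of order $n$ vanishes. So $w_n$ is bounded in $W$. It tends to zero weakly but not in $L^1$, and (CE) fails.

Now assume (N), and let $K\subset V$ be compact. We claim that for every $\varepsilon>0$ there is $L$ such that
\begin{equation}\label{res}
\|w\|_{L^2}^2\le\varepsilon\big(\|w\|_{H^1}^2+\|(\zeta_0+\mathbf b\cdot\zeta)w\|_{H^{-1}}^2\big)
\end{equation}
whenever $|(\zeta_0,\zeta)|\ge L$ and $w\in H^1(\R^d;\mathbb C)$ is supported in $K$. Otherwise there are frequencies $(\zeta_0^j,\zeta^j)\to\infty$ and functions $w_j$ with $\|w_j\|_{L^2}=1$ for which the bracket is at most $1/\varepsilon$. Along a subsequence the normalized frequencies converge to a unit vector $(\zeta_0,\zeta)$. By Rellich's theorem we may also assume that $w_j\to w$ in $L^2$, where $w\in H^1$ is supported in $K$. Dividing by $|(\zeta_0^j,\zeta^j)|$, we find $(\zeta_0+\mathbf b\cdot\zeta)w=0$ with $\|w\|_{L^2}=1$. This contradicts (N) for the real or the imaginary part of $w$.

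Let $u_n$ be bounded in $W_{\loc}(U)$. After a cut-off it is bounded in $W(\R^{1+N})$, with $v$-support in some $K$. The Fourier transform in $(t,x)$ satisfies $i(\zeta_0+\mathbf b\cdot\zeta)\hat u_n=\hat g_n-\dv_v\hat F_n$. By (\ref{res}) and Plancherel's theorem, the part of $u_n$ with frequencies above $L$ has squared $L^2$ norm at most $C\varepsilon$. The remaining part is bounded in $H^1$ in all variables. Hence $u_n$ is precompact in $L^2_{\loc}$. \eop

\section{The random media}

From now on $T=\partial_t+v\cdot\nabla_x$ and $X=\nabla_v$, so (N) holds. Let $Q_R=\Lambda_R\big((-1,1)^{1+2d}\big)$, and let $(u)_Q$ be the mean of $u$ over $Q$. We first need a local form of the Poincar\'e inequality of \cite{aamn}. The argument by velocity moments is theirs.

\begin{lem}\label{kp}
Let $Q=Q_R$. If $u,\nabla_vu,g,F,H\in L^2(Q)$ and $Tu=g+\dv_vF+TH$, then
\[
\|u-(u)_Q\|_{L^2(Q)}\le C_R\big(\|\nabla_vu\|_{L^2(Q)}+\|g\|_{L^2(Q)}+\|F\|_{L^2(Q)}+\|H\|_{L^2(Q)}\big).
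\]
\end{lem}

{\em Proof.} Write $Q=O\times V$, and let $\bar u(t,x)$ be the mean of $u$ over $V$. Then $\|u-\bar u\|_{L^2}\le C\|\nabla_vu\|_{L^2}$ and $T\bar u=g+\dv_vF+T(H-u+\bar u)$. Choose $\varphi_0,\dots,\varphi_d\in C_c^\infty(V)$ such that the vectors $\int(1,v)\varphi_j\,dv$ form the standard basis of $\R^{1+d}$. Integrating the equation against $\varphi_j(v)$, we bound $\|\nabla_{t,x}\bar u\|_{H^{-1}(O)}$ by the right side of the lemma. We conclude by Ne\v cas' inequality $\|\bar u-(\bar u)_O\|_{L^2(O)}\le C\|\nabla\bar u\|_{H^{-1}(O)}$ \cite{ne}. \eop

For a random variable $f$ we write $\tilde f(z)=f(\tau_z\omega)$ and $f^\varepsilon(z)=\tilde f(\Lambda_{1/\varepsilon}z)$.

\begin{lem}\label{erg}
If $f\in L^1(\Omega)$, then almost surely $\int f^\varepsilon\varphi\,dz\to\E f\int\varphi\,dz$ for all $\varphi\in C_c(\R^{1+2d})$. If $f\in L^2(\Omega)$, then almost surely $f^\varepsilon\wto\E f$ in $L^2_{\loc}$.
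\end{lem}

{\em Proof.} Lebesgue measure is invariant under left and right translations. For $f=k\circ\tau_{z_0}-k$ with $k$ bounded,
\[
\int f^\varepsilon\varphi\,dz=\int k^\varepsilon(z)\big[\varphi\big(z\circ(\Lambda_\varepsilon z_0)^{-1}\big)-\varphi(z)\big]dz\longrightarrow0 .
\]
By ergodicity, these functions and the constants span a dense subspace of $L^1(\Omega)$. The sets $Q_R$ increase, and $Q_R^{-1}\circ Q_R$ and $Q_R\circ Q_R^{-1}$ lie in $Q_{CR}$. So the maximal ergodic inequality of Calder\'on and Tempelman \cite{ca,te} applies:
\[
P\big(\sup_R(|\tilde f|)_{Q_R}>s\big)\le C\,\E|f|/s .
\]
This extends the first assertion to all $f\in L^1(\Omega)$. The second follows by applying the first to $f$ and $f^2$. \eop

{\em Proof of Theorem \ref{rand}.} We build a corrector by regularization on the probability space, following Papanicolaou and Varadhan \cite{pv}. For the nonlinear parabolic analogue see \cite{cds}. Fix $\xi\in\mathbb Q^d$.

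\medskip
{\em Step 1. The regularized problem.} Let $D_0$ and $D=(D_1,\dots,D_d)$ be the skew-adjoint generators in $L^2(\Omega)$ of the unitary groups induced by $\tau_{(s,0,0)}$ and $\tau_{(0,0,se_i)}$. Let $\mathcal H$ be their common domain, with the graph norm. For $\delta>0$ there is a unique $\chi_\delta\in\mathcal H$ such that
\begin{equation}\label{cell}
\delta\,\E[\chi_\delta\varphi+D_0\chi_\delta D_0\varphi]+\E[\varphi D_0\chi_\delta]+\E[a_0(\xi+D\chi_\delta)\cdot D\varphi]=0\quad\text{for all }\varphi\in\mathcal H,
\end{equation}
because the operator is Lipschitz and strongly monotone on $\mathcal H$. Put $\Phi_\delta=D\chi_\delta$ and $\sigma_\delta=a_0(\xi+\Phi_\delta)$. Taking $\varphi=\chi_\delta$ gives
\begin{equation}\label{neg}
\E[\sigma_\delta\cdot\Phi_\delta]=-\delta\,\E[\chi_\delta^2+(D_0\chi_\delta)^2]\le0 .
\end{equation}
By (\ref{M}), the families $\Phi_\delta$, $\sigma_\delta$, $\sqrt\delta\chi_\delta$ and $\sqrt\delta D_0\chi_\delta$ are bounded in $L^2(\Omega)$. Along a sequence $\delta\to0$, let $\Phi_\delta\wto\Phi$ and $\sigma_\delta\wto\sigma$. Note that $\E\Phi=0$.

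\medskip
{\em Step 2. The corrector.} For $k\in L^\infty(\Omega)$ and $\psi\in C_c^\infty(\R^{1+2d})$, put $\varphi_\psi(\omega)=\int\psi(z)k(\tau_{z^{-1}}\omega)\,dz$. A change of variables gives
\[
\E[f\varphi_\psi]=\E\Big[k\int\tilde f\psi\,dz\Big],\qquad D_0\varphi_\psi=\varphi_{T\psi},\qquad D_i\varphi_\psi=\varphi_{\partial_{v_i}\psi}.
\]
Using these test functions in the skew-symmetry of the $D_j$ and in (\ref{cell}), we see that almost surely, in the sense of distributions,
\[
\nabla_v\tilde\chi_\delta=\tilde\Phi_\delta,\qquad T\tilde\chi_\delta=\dv_v\tilde\sigma_\delta-\delta\tilde\chi_\delta+T\big(\delta\widetilde{D_0\chi_\delta}\big).
\]
By Lemma \ref{kp}, $\tilde\chi_\delta-(\tilde\chi_\delta)_{Q_1}$ is bounded in $L^2(\Omega\times Q_R)$ for each $R$. Let $\chi(\omega,z)$ be a weak cluster point. Since $\delta\chi_\delta$ and $\delta D_0\chi_\delta$ tend to zero in $L^2(\Omega)$, almost surely
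\[
\nabla_v\chi=\tilde\Phi,\qquad T\chi=\dv_v\tilde\sigma .
\]

\medskip
{\em Step 3. Sublinearity.} Let $w_\varepsilon(z)$ be $\varepsilon\chi(\Lambda_{1/\varepsilon}z)$ minus its mean over $Q_1$. Then $\nabla_vw_\varepsilon=\Phi^\varepsilon$ and $Tw_\varepsilon=\dv_v\sigma^\varepsilon$. By Lemma \ref{erg}, almost surely $\Phi^\varepsilon\wto0$ and $\sigma^\varepsilon\wto\E\sigma$ in $L^2_{\loc}$.

By Lemma \ref{kp}, $w_\varepsilon$ is bounded in $W_{\loc}$ as $\varepsilon\to0$. By Theorem \ref{kin} it is precompact in $L^2_{\loc}$. A limit $w$ satisfies $\nabla_vw=0$, $Tw=0$ and $(w)_{Q_1}=0$, so $w=0$ by Lemma \ref{kp}. Thus $w_\varepsilon\to0$ strongly in $L^2_{\loc}$. Now (\ref{chain}) with $\eta(s)=s^2/2$ gives, for $\psi\in C_c^\infty$,
\[
\int\psi\,\sigma^\varepsilon\cdot\Phi^\varepsilon=\frac12\int w_\varepsilon^2\,T\psi-\int w_\varepsilon\,\sigma^\varepsilon\cdot\nabla_v\psi\longrightarrow0 .
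\]
By Lemma \ref{erg}, $\E[\sigma\cdot\Phi]=0$. Together with (\ref{neg}), this yields
\[
\alpha\limsup_\delta\E|\Phi_\delta-\Phi|^2\le\limsup_\delta\E\big[(\sigma_\delta-a_0(\xi+\Phi))\cdot(\Phi_\delta-\Phi)\big]\le-\E[\sigma\cdot\Phi]=0 .
\]
Hence $\Phi_\delta\to\Phi$ strongly, and $\sigma=a_0(\xi+\Phi)$.

\medskip
{\em Step 4. The limit.} Put $\bar a(\xi)=\E\sigma$. Almost surely, for all $\xi\in\mathbb Q^d$, the function $u_\varepsilon=\xi\cdot v+w_\varepsilon$ solves $Tu_\varepsilon=\dv_va_\varepsilon(z,\nabla_vu_\varepsilon)$. Its gradient converges weakly to $\xi$, and its flux converges weakly to $\bar a(\xi)$.

Fix such an $\omega$. By Theorems \ref{suff} and \ref{kin}, every sequence $\varepsilon\to0$ has a subsequence along which $a_\varepsilon$ H-converges to some $a\in M(\alpha,\beta)$. Testing Definition \ref{H} with $u_\varepsilon$, we get $a(z,\xi)=\bar a(\xi)$ for a.e. $z$ and all $\xi\in\mathbb Q^d$. So $\bar a$ extends to an element of $M(\alpha,\beta)$, and $a=\bar a$. The limit does not depend on the subsequence, so the whole sequence H-converges to $\bar a$. \eop

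\end{document}
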